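# Nearby Lagrangian cocores via a single family of holomorphic discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asplund, Deshmukh and Pieloch proved a homotopy rigidity theorem for nearby Lagrangian cocores in Weinstein sectors, using a wrapped Fukaya category with coefficients in a Thom spectrum. We give a short proof without Floer theory. It uses one compact moduli space of holomorphic discs, in which no bubbling occurs. It also removes their Maslov hypothesis on the Lagrangian.

## 1. Introduction

Let $X^{2n}$ be a Weinstein sector with a handle decomposition. Let $\mathbf C$ be the union of its Lagrangian cocores, including those of half-handles, and let $\pi\colon X\to\operatorname{Core}X$ be the retraction. A *nearby Lagrangian cocore* is an exact conical Lagrangian $L\subset X\setminus\mathbf C$ that agrees outside a compact set with a shifted cocore $C_\varepsilon$, that is, a parallel copy of a cocore. The retraction collapses $C_\varepsilon$ to a point, so it is defined on $L/\partial_\infty L$.

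As in [ADP], $MO\langle k+1\rangle$ is the Thom spectrum associated with the $k$-connected cover of $O$. Maslov data are recalled in §1.3.

**Theorem A.** *Let $k\ge1$ and $n\ge 2k+2$. Suppose that the subcritical handles of $X$ have index at most $n-k$, and that $X$ admits $MO\langle k+1\rangle$-Maslov data. Then for every nearby Lagrangian cocore $L$, the composition*
$$L/\partial_\infty L\xrightarrow{\ \pi\ }\operatorname{Core}X\setminus\pi(\mathbf C)\longrightarrow(\operatorname{Core}X)_{n-k}/(\operatorname{Core}X)_{n-k-1}$$
*is null-homotopic.*

This is the main theorem of [ADP] (Theorem 1.6, restated as Theorem 5.3), where $L$ is additionally assumed to admit relative Maslov data. We do not revisit the isotopy applications or the variant for slice knots given there.

### 1.1 Previous work

In dimension four, Eliashberg–Polterovich [EP] and Côté–Dimitroglou Rizell [CD] proved Hamiltonian unknottedness results for nearby cotangent fibres. Ekholm and Smith [ES] proved Theorem A for $T^*\mathbb R^n$ with $n\ge4$. They close $L$ up to an immersed sphere and build a bounding manifold from a Floer equation, punctured discs and a gluing theorem.

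The only earlier proof of the general case that I know is the one in [ADP]. It uses the spectral wrapped Donaldson–Fukaya category [La, ADP0], and hence flow categories and smooth corner structures on Floer moduli spaces. It also needs generation by cocores, invariance under subcritical handle attachment, and a spectral open–closed map. One step can be replaced by the obstruction theory of Porcelli and Smith [PS], which again takes place in a spectral Fukaya category.

### 1.2 What is new

We use none of this machinery. Our analytic inputs are the textbook facts about holomorphic discs: monotonicity, transversality, Gromov compactness, and orientability for spin boundary conditions. There are no Hamiltonian terms, punctures, broken curves or gluing.

Theorem A will follow from a statement that does not mention handles. A symplectic manifold is *geometrically bounded* if it has a compatible almost complex structure $J_\infty$ whose metric is complete, with bounded curvature and injectivity radius bounded below. Lagrangians are properly embedded.

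Suppose $L\subset Y$ is obtained from a Lagrangian plane by replacing a closed ball $B$ with a compact manifold $L_0$. Put $\hat L=L_0/\partial L_0$, a closed topological manifold. The inclusion induces a map
$$f_L\colon\hat L\longrightarrow Y/B\simeq Y.$$

**Theorem B.** *Let $(Y,\omega=d\lambda)$ be geometrically bounded, of dimension $2n\ge6$. Let $T^*D\subset Y$ be a proper symplectic embedding, where $D$ is a closed $n$-ball. Let $L\subset Y$ be a connected exact Lagrangian that agrees with a fibre $T_a^*D$ outside a compact set and misses another fibre $T^*_bD$, where $a,b\in\mathring D$. Then:*

1. *$\hat L$ is a homotopy sphere.*
2. *If $Y$ admits $R$-Maslov data for a commutative ring spectrum $R$, then $[f_L]$ lies in the kernel of the Hurewicz map $\pi_n(Y)\to\widetilde R_n(Y)$.*
3. *Without any Maslov hypothesis, $[f_L]$ has finite order, and it vanishes if $n=3$.*

Part 3 is a by-product and is not needed for Theorem A. For $Y=T^*(\mathbb R^3\setminus0)$ it shows that the Hopf invariant of a nearby fibre vanishes, a question left open in [ES, §1].

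**The idea.** In suitable coordinates the two fibres are $\mathbb R\times\mathbb R^{n-1}$ and $(\mathbb R+i)\times\mathbb R^{n-1}$ in $\mathbb C\times\mathbb C^{n-1}$. Join the two lines, far out, into a closed curve $\gamma$. This turns $L\cup T_b^*D$ into a Lagrangian that equals $\gamma\times\mathbb R^{n-1}$ at infinity. The obvious discs bounded by $\gamma$ have minimal area, so they continue inwards to a compact family. The boundaries of these discs sweep out $L$ with degree one, and the discs themselves contract the sweep-out.

**Credit.** The degree method goes back to Gromov [Gr] and Eliashberg–Floer–McDuff [Mc]; see also [BGZ]. Kim and Kwon [KK] apply it to real Lagrangian fillings, with the same model $S^1\times\mathbb R^{n-1}$ and the same three-point normalisation. Passing from mod 2 coefficients to all fields through a spin structure appears in [KK] and [ADP]. Discs of Maslov index two are used for homological unlinking in [DE], and a similar local degree computation appears in [Gm]. Tangential structures on moduli spaces are used in [Ab, ES]. The Freudenthal argument at the end of §2 is essentially that of [ADP].

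### 1.3 Maslov data

A based loop $\ell$ of Lagrangian subspaces of $\mathbb C^m$ is a boundary condition for $\bar\partial$ on the closed unit disc $\mathbb D$. Taking the index and subtracting $\mathbb R^m$ defines the index map $\operatorname{ind}\colon\Omega(U/O)\to\mathbb Z\times BO$.

Let $j_R\colon\mathbb Z\times BO\to\operatorname{Pic}(R)$ be the $J$-homomorphism. A virtual bundle is $R$-orientable when its composite with $j_R$ is null-homotopic. By [ADP, Definition 2.1], *$R$-Maslov data* on $Y$ is a null-homotopy of
$$Y\xrightarrow{TY}BU\to B(U/O)\xrightarrow{B^2\operatorname{ind}}B^2(\mathbb Z\times BO)\xrightarrow{B^2j_R}B^2\operatorname{Pic}(R).$$
We use only the consequence obtained by looping twice: the virtual bundle
$$\mathcal I\colon\ \Omega^2Y\to\Omega^2BU=\Omega U\to\Omega(U/O)\xrightarrow{\operatorname{ind}}\mathbb Z\times BO\tag{1}$$
is $R$-orientable.

## 2. Theorem B implies Theorem A

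Let $\bar X$ be the convex completion of $X$ [GPS, §2.7]. It is a Liouville manifold obtained by attaching an external collar along $\partial X$. Put $Y=\bar X\setminus\mathbf C$. Then $Y$ deformation retracts to $X\setminus\mathbf C$, so it inherits Maslov data from $X$. We check the other hypotheses of Theorem B.

**$Y$ is geometrically bounded.** The cocores are disjoint completed Lagrangian discs with Legendrian boundary. By the Legendrian and Lagrangian neighbourhood theorems, they are the central fibres of disjoint closed neighbourhoods $T^*D_i$, on which $\lambda$ is the canonical form outside a compact set.

Identify $D_i\setminus0$ with $S^{n-1}\times[0,\infty)$. On $T^*(D_i\setminus 0)$, let $J_\infty$ be the pullback of a compatible structure on $T^*(S^{n-1}\times\mathbb R/\mathbb Z)$ that is dilation invariant at infinity. Extend it over the rest of $\bar X$ so that it is invariant there under the Liouville flow outside a compact set.

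Integer translations, outward dilations and the forward Liouville flow multiply the metric by constants $\ge1$. So there is a $\delta>0$ such that every point of $Y$ is the centre of a copy, rescaled by a factor $\ge 1$, of a compact $\delta$-ball centred in one fixed compact set. This gives completeness and both bounds.

**Shifted cocores are cotangent fibres.** A critical handle has coordinates with $\lambda=2x\cdot dy+y\cdot dx$. Its cocore is $\{y=0\}$. Its shifted cocores are the discs $\{y=\varepsilon\}$, for small $\varepsilon\neq0$, continued conically outside the handle. Explicitly, the Liouville flow extends the coordinates to an invariant neighbourhood of the whole cocore. Take a diffeomorphism $\psi$ of $\mathbb R^n$ that is the identity on a large ball and equals $x|x|^{-1/2}$ near infinity. Define Darboux coordinates $(p,q)$ by
$$p=\psi(x),\qquad q\cdot dp=y\cdot dx.$$
They agree with $(x,y)$ in the handle. For large $|p|$, Euler's identity gives $2x\cdot y=p\cdot q$, so $\lambda=p\cdot dq$. Hence for a small ball $D'$, the set $\{q\in D'\}$ is a properly embedded $T^*D'$ meeting no other cocore. Its fibres are the cocore and its shifts $C_\varepsilon$.

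For a half-handle, the cocore and its shifts lie in a collar $F\times T^*I$, where $F$ is the symplectic boundary. By definition they are the products of those of a critical handle of $F$ with a fibre of $T^*I$ ([ADP, Definition 4.6], [CDGG, §2.3]). The product of the chart in $F$ with the cotangent bundle of a subinterval gives the same description.

The projection of $L\cap T^*D'$ to $D'$ is compact and misses $0$. So $L$ misses the fibre over $b=t\varepsilon$ for small $t>0$. Let $a=\varepsilon$, and let $D\subset D'\setminus0$ be a closed ball with $a$ and $b$ in its interior.

**$L$ is connected.** It has one end, so any further component would be a closed exact Lagrangian missing the cocores. The backward Liouville flow would move that component into the subcritical part of $\bar X$. The completion of this part is a product with $\mathbb C$ [CE, §14.4], and such a product contains no closed exact Lagrangian [Gr, §2.3].

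**Conclusion.** Let $R=MO\langle k+1\rangle$, and let $Z$ be the quotient in Theorem A. It is $(n-k-1)$-connected, and the map in Theorem A is $g\circ f_L$ for a map $g\colon Y\to Z$. By Theorem B, $\hat L\simeq S^n$ and $[g\circ f_L]$ lies in the kernel of
$$\pi_n(Z)\to\pi_n^s(Z)\to\widetilde R_n(Z).$$
The first map is an isomorphism by Freudenthal's theorem, since $n\le2(n-k-1)$. The spectrum $R$ is a Thom spectrum over a $(k+1)$-connected space, so it can be built from $\mathbb S$ with cells of dimension at least $k+2$. Thus $(R/\mathbb S)\wedge Z$ is $(n+1)$-connected, and the second map is also an isomorphism. Hence $g\circ f_L$ is null-homotopic. ∎

## 3. The family of discs

From now on we work in the setting of Theorem B.

### 3.1 Closing up the Lagrangian

Choose a diffeomorphism $\mathbb R^n\to\mathring D$ with bounded derivative that sends $0$ to $a$ and $e_1$ to $b$. It identifies $T^*\mathring D$ with $\mathbb C^n=\{x+iy\}$, where $y$ is the base coordinate. The two fibres become $\mathbb R^n$ and $\mathbb R^n+ie_1$.

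Since $T^*D$ is properly embedded and the derivative is bounded, $|x|$ is bounded on $Q\cap\mathbb C^n$ for every compact $Q\subset Y$. So for large $\rho$ we may take $B=\{x\in\mathbb R^n:|x|\le\rho\}$ and write
$$L=(\mathbb R^n\setminus\mathring B)\cup L_0,\qquad L_0\cap\mathbb C^n\subset\{|x|\le\rho\}.$$

Let $\gamma\subset\mathbb C$ be a smooth convex closed curve containing the segments $[-\rho-1,\rho+1]$ and $[-\rho-1,\rho+1]+i$. It bounds a closed domain $\Delta$, of area $A$. The Lagrangian $K^{\rm st}=\gamma\times\mathbb R^{n-1}$ contains $B$. Define
$$K=(K^{\rm st}\setminus\mathring B)\cup L_0 .$$
This Lagrangian is embedded, because $K^{\rm st}\cap\{|x|\le\rho\}=B\cup(B+ie_1)$ and $L_0$ misses $B+ie_1$.

As $n\ge3$, van Kampen's theorem gives
$$\pi_1(K)=\langle\gamma\rangle*\pi_1(L_0).\tag{2}$$
The form $\lambda$ is exact on $L_0$ and has integral $A$ over $\gamma$. Therefore
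$$\text{every disc with boundary on $K$ has symplectic area in }A\mathbb Z.\tag{3}$$

### 3.2 The equation

We use the monotonicity lemma [Si, §§4.3, 4.7] in the following form. There are $\delta,c>0$ such that a nonconstant holomorphic curve, properly mapped to an open $\delta$-ball and passing through its centre, has area at least $c$. This holds for curves without boundary in $(Y,J_\infty)$. It also holds in $(\mathbb C^n,i)$ for curves whose boundary, possibly empty, lies on $K^{\rm st}$.

Fix $d>\operatorname{diam}\gamma+2\delta(A/c+2)$. A connected curve that travels a distance $d$ within either geometry passes through the centres of more than $A/c$ disjoint $\delta$-balls. So it has area greater than $A$.

Put $r=\rho+d+2$, and define
$$\Gamma=\gamma\times\{v\in\mathbb R^{n-1}:r-1\le|v|\le r+1\},\qquad K_r=K\setminus(\gamma\times\{|v|>r\}).$$
Then $K_r$ is a compact connected manifold with boundary. Let $N\subset\mathbb C^n$ be the closed Euclidean $d$-neighbourhood of $\Gamma$. It is compact and lies in $\{|x|>\rho\}$, so $K\cap N=K^{\rm st}\cap N$.

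Choose a relatively compact open set $V\supset K_r\cup N$. Consider smooth families $J=(J_z)_{z\in\mathbb D}$ of compatible almost complex structures with $J_z=i$ on $N$ and $J_z=J_\infty$ outside $V$.

Choose a Riemann map $\phi\colon\mathbb D\to\Delta$ and distinct points $\zeta_1=1,\zeta_2,\zeta_3\in\partial\mathbb D$ that $\phi$ maps into the upper segment of $\gamma$. The sets $S_j=\{\phi(\zeta_j)\}\times\mathbb R^{n-1}$ are disjoint contractible hypersurfaces in $K$, and they miss $L_0$. A *solution* is a smooth map $u\colon(\mathbb D,\partial\mathbb D)\to(Y,K)$ such that
$$du\circ i=J_z(u)\circ du,\qquad\int u^*\omega=A,\qquad u(\zeta_j)\in S_j\quad(j=1,2,3).$$
It is *regular* if the linearised operator $\bar\partial_u$ is surjective on variations that respect the boundary condition and the three constraints. The maps $u_v(z)=(\phi(z),v)$ with $r-1\le|v|\le r+1$ are solutions.

**Lemma 1.** *A solution whose boundary meets $\Gamma$ lies in $N$. A solution that lies in $N$ has the form $(\phi,v)$ and is regular.*

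*Proof.* The first claim follows from the choice of $d$.

For the second, write $u=(u_1,u')\in\mathbb C\times\mathbb C^{n-1}$. The holomorphic map $u'$ has real boundary values, so it is constant. Thus $u_1$ has area $A$, and its boundary winds once around $\gamma$. By the argument principle it is a biholomorphism onto $\Delta$. It agrees with $\phi$ at three boundary points, so $u_1=\phi$.

The linearisation is the standard $\bar\partial$ with boundary condition $T\gamma\oplus\mathbb R^{n-1}$, whose summands have Maslov indices $2,0,\dots,0$. It is surjective, with kernel $\mathfrak{aut}(\mathbb D)\oplus\mathbb R^{n-1}$. Evaluation at the three points $\zeta_j$ maps $\mathfrak{aut}(\mathbb D)$ isomorphically to $\mathbb R^3$, so $u$ is regular. ∎

Let $\mathcal M$ be the space of solutions with boundary in $K_r$.

**Lemma 2.** *$\mathcal M$ is compact, and for generic $J$ all its elements are regular.*

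*Proof.* By monotonicity, all discs in $\mathcal M$ stay within $J_\infty$-distance $d$ of $V$, hence in a fixed compact set. Gromov compactness [MS, §4.6] therefore applies; the dependence of $J$ on $z$ is removed by passing to graphs. It says that any sequence has a subsequence converging in $C^\infty_{\rm loc}$, away from finitely many points, to a holomorphic disc $u$. Each exceptional point absorbs at least the area of a nonconstant holomorphic sphere, or of a nonconstant holomorphic disc with boundary on $K$.

There are no such spheres, by exactness, and by (3) each such disc has area at least $A$. So if there is an exceptional point, there is only one, and $u$ is constant. At least two of the $\zeta_j$ are then not exceptional, so this constant lies in two of the disjoint closed sets $S_j$. That is impossible. Hence the subsequence converges in $C^\infty$, and its limit lies in $\mathcal M$.

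Regularity is the usual argument [MS, Chapter 3]. By Lemma 1 we need only consider $u\in\mathcal M$ not contained in $N$. Since $\mathbb D$ is connected and $u(\partial\mathbb D)\subset V$, the open set $u^{-1}(V\setminus N)$ is nonempty. By unique continuation it has a nonempty open subset on which $du\ne0$.

Suppose $\eta$ annihilates the image of the linearisation in both $u$ and $J$. Then $\bar\partial_u^*\eta=0$ in the open disc. Also $\eta$ vanishes on the open subset just found, because $J$ can be varied there freely and locally in $z$. Unique continuation gives $\eta=0$, and the Sard–Smale theorem finishes the proof. ∎

Fix a generic $J$. By Lemma 1, the only solutions whose boundary touches $\partial K_r$ are the $u_v$ with $|v|=r$, and all solutions near these have the form $u_w$. So $\mathcal M$ is a compact manifold with boundary $\{u_v:|v|=r\}\cong S^{n-2}$. Let $M$ be the component containing this sphere. It has dimension $n-1$. Consider
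$$\operatorname{ev}\colon(M\times S^1,\partial M\times S^1)\to(K_r,\partial K_r),\qquad(u,z)\mapsto u(z).$$
We record three properties.

* **(P1)** The map $\operatorname{ev}$ is a diffeomorphism over the collar $\Gamma\cap K_r$, by Lemma 1.
* **(P2)** It sends $M\times\{1\}$ into the contractible set $S_1\cap K_r$, which misses $L_0$.
* **(P3)** $TM\oplus\mathbb R^3$ is the index bundle of the family $\bar\partial_u$. Indeed, by regularity the three constraints give a surjection $\ker\bar\partial_u\to\mathbb R^3$ with kernel $T_uM$.

## 4. Proof of Theorem B

### 4.1 A degree-one map from a suspension

Put $\hat M=M/\partial M$, and take $1$ as the base point of $S^1$ and of $\mathbb D$. Compose $\operatorname{ev}$ with the map $K_r\to\hat L$ that collapses $K_r\setminus\mathring L_0$. The composite sends $\partial M\times S^1$ and, by (P2), $M\times\{1\}$ to the base point. So it induces a map
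$$e\colon\Sigma\hat M=\hat M\wedge S^1\longrightarrow\hat L .$$

Let $E$ be a ring spectrum and $Q$ a compact connected $m$-manifold. Recall that a class in $E_m(Q,\partial Q)$ is *fundamental* if it generates the local homology, as a $\pi_0E$-module, at every interior point. It suffices to check this at one point. Such a class exists when $TQ$ is $E$-orientable.

**Lemma 3.** *(a) The map $f_L\circ e$ is null-homotopic.*

*(b) If $[M]\in\widetilde E_{n-1}(\hat M)$ is fundamental, then so is $e_*\Sigma[M]\in\widetilde E_n(\hat L)$.*

*Proof.* (a) Let $P\subset\mathbb C^n$ be a compact ball containing $\Delta\times\{v\in\mathbb R^{n-1}:|v|\le r\}$. It contains $B$, the set $K_r\setminus\mathring L_0$, and the image of every disc in $\partial M$. Under the homotopy equivalence $Y/B\to Y/P$, the map $f_L\circ e$ becomes $(u,z)\mapsto u(z)$. The same formula extends it over the contractible space $\hat M\wedge\mathbb D$.

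(b) By (P1), the class $\operatorname{ev}_*([M]\times[S^1])$ generates the local homology at a point of the collar. So it is a fundamental class of $K_r$. Its image under the collapse is $e_*\Sigma[M]$, which is therefore fundamental. ∎

### 4.2 Proof of part 1

*The fundamental group.* Lift $\operatorname{ev}$ to the connected cover of $K_r$ corresponding to the image of $\pi_1(M\times S^1)$. Take an interior point of the collar. By (P1), one of its lifts has a single, regular preimage, and its other lifts have none. The mod 2 degree does not depend on the regular value, so there are no other lifts.

Thus $\operatorname{ev}$ is surjective on $\pi_1$. By (P2) it kills $\pi_1(M)$, so $\pi_1(K_r)=\pi_1(K)$ is cyclic. Now (2) forces $\pi_1(L_0)=1$.

*Homology.* Let $\mathbb F$ be a field over which $M$ is orientable. By Lemma 3(b), $e^*$ is injective on $H^n(\hat L;\mathbb F)$. Products of positive-degree classes vanish in a suspension. Hence the cup pairing
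$$H^j(\hat L;\mathbb F)\times H^{n-j}(\hat L;\mathbb F)\to H^n(\hat L;\mathbb F)$$
is zero for $0<j<n$. By Poincaré duality, $\hat L$ is an $\mathbb F$-homology sphere. Equivalently, $L_0$ is $\mathbb F$-acyclic.

Apply this first with $\mathbb F=\mathbb F_2$. It gives $H^*(K;\mathbb F_2)\cong H^*(\gamma;\mathbb F_2)$. Since $TK$ is trivial along $\gamma$, the manifold $K$ is spin. The index bundle of a family of discs with boundary on a spin Lagrangian is orientable [FOOO, §8.1]. So $M$ is orientable by (P3), and the argument applies to every field.

Therefore $L_0$ is simply connected and acyclic, hence contractible, and $\hat L$ is a homotopy sphere. We also obtain
$$K\simeq K/L_0=K^{\rm st}/B\simeq S^1.\tag{4}$$

### 4.3 Proof of part 2

We first show that $TM$ is stably a pullback of the bundle $\mathcal I$ in (1).

Trivialise $u^*TY$, continuously in $u\in M$, starting from the standard frame of $\mathbb C^n$ at $u(1)\in S_1$. The tangent spaces of $K$ along the boundary then form a based loop $\ell_u$ of Lagrangian subspaces of $\mathbb C^n$. The index bundle depends only on the homotopy class of this family of boundary conditions. So by (P3), $TM$ is stably classified by $u\mapsto\operatorname{ind}\ell_u$.

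The space of loops in $K$ that start on the contractible set $S_1$ is homotopy equivalent to $\Omega K$. By (4), its components are contractible. As $M$ is connected, we can therefore deform our family until every disc has the same boundary loop as one fixed disc $u_*$. The deformation runs through continuous discs with boundary on $K$ and $u(1)\in S_1$, so it changes $u\mapsto\ell_u$ by a homotopy.

Now $u$ and $u_*$ together form a sphere $s(u)\in\Omega^2Y$. Along their common boundary, the two trivialisations differ by the clutching loop $g_u\in\Omega U(n)$ of $s(u)^*TY$. Thus $\ell_u=g_u\ell_*$, where $\ell_*$ is the loop of $u_*$. Conjugating $g_u\oplus1$ by a path of real rotations that exchanges the summands of $\mathbb C^n\oplus\mathbb C^n$ gives a homotopy of families
$$g_u\ell_*\oplus\mathbb R^n\ \simeq\ \ell_*\oplus g_u\mathbb R^n .$$
The constant family $\ell_*$ has trivial index bundle. The family $g_u\mathbb R^n$ has index bundle $s^*\mathcal I$, by the definition (1). So $TM$ and $s^*\mathcal I$ agree up to trivial summands.

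If $Y$ admits $R$-Maslov data, it follows that $M$ has an $R$-fundamental class $[M]$. Since $\hat L$ is a homotopy sphere, Lemma 3(b) shows that $e_*\Sigma[M]$ generates the $\pi_0R$-module $\widetilde R_n(\hat L)\cong\pi_0R$. By Lemma 3(a), $(f_L)_*$ kills this generator. So $(f_L)_*$ vanishes on $\widetilde R_n(\hat L)$, and the Hurewicz image of $[f_L]$ is zero.

This proves part 2, and with it Theorem A.

### 4.4 Proof of part 3

By §4.2 and Lemma 3(b), $\hat M$ is an orientable closed manifold and $e$ has degree $\pm1$. The suspension of a connected finite complex is rationally a wedge of spheres. So there is a map $S^n\to\Sigma\hat M$ of some degree $m\ne0$, and Lemma 3(a) gives $m[f_L]=0$.

If $n=3$, then $\hat M$ is a closed orientable surface. Its suspension is homotopy equivalent to a wedge of spheres, so we may take $m=1$. ∎
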